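# A short proof of the optimal threshold theorem for online selection with convex costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan, Yu, Boutaba and Leon-Garcia showed that, in online selection with convex costs, a unique threshold policy is optimal among all deterministic online algorithms. They characterized it by a system of equations. We give a short, self-contained proof of this theorem, including existence, uniqueness and the equations. It uses one recursion, the intermediate value theorem, and an adversary who offers the thresholds themselves. As a by-product, we bound the advantage of randomized algorithms explicitly for every inventory size.

## 1. Previous work and what is new

A seller can produce up to $k$ units at nondecreasing marginal costs. Buyers arrive one at a time and offer prices in a known interval. The seller must accept or reject each offer at once, and wants to maximize profit.

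**The known proof.** The optimal deterministic algorithm was determined by Tan, Yu, Boutaba and Leon-Garcia [1, Theorem 1]. All numbering and comparisons here refer to their arXiv version. Their proof has three parts.

1. They analyze threshold policies through four worst-case scenarios (Section 3).
2. For each value of an integer "turning point", they solve a nonlinear system by a backward difference equation (Appendix A).
3. They encode an arbitrary algorithm by a selection function on increasingly fine price grids. They normalize this function by three feasibility-preserving operations, and then derive two optimality conditions by perturbation (Appendices B and G–J).

I know of no other proof for general convex costs. Among later papers, Sun, Nekouyan Jazi, Tan and Boutaba [2, Lemma 1] obtain the optimal deterministic ratio for zero costs and cite [1] for convex costs. Nekouyan Jazi, Sun, Boutaba and Tan [3] improve the bounds for randomized algorithms. Sang, Sun and Tan [4] study a fractional model.

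**What is new.** The theorem belongs to [1]. The contribution here is the proof in Section 3, which makes three simplifications.

- One forward recursion generates both the flat and the rising part of the threshold. It is continuous in the target ratio, so existence needs no case analysis of the turning point.
- The lower bound is one adaptive adversary that uses at most $k+1$ different prices. This replaces all of part 3 above.
- Uniqueness follows from two explicit inputs. It holds among all threshold vectors, monotone or not.

Section 4, which the main proof does not need, derives a quantitative form of the asymptotic optimality assertion in [1, Theorem 3]. I do not rederive the companion formulas of [1] for the randomized lower bound and its limit.

**Ideas taken from elsewhere.** Earning just enough to maintain a target ratio is the threat-based principle of El-Yaniv, Fiat, Karp and Turpin [5]. The adversary is adapted from the one for $k$-search of Lorenz, Panagiotou and Steger [6]. The upper bound is the usual weak-duality estimate, as in Huang and Kim [7] and [1, Appendix K]. No result of these papers is assumed.

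## 2. The theorem

Let $0\le c_1\le\dots\le c_k$ be the marginal costs, and put $f(i)=c_1+\dots+c_i$. An input is a finite sequence of prices $p_t\in[L,U]$ of unknown length, where $c_1<L\le U$. Accepting a set $S$ of at most $k$ offers earns
$$\sum_{t\in S}p_t-f(|S|).$$
Write $\mathrm{OPT}$ for the best profit in hindsight and $\mathrm{ALG}$ for the profit of an online algorithm. For $\beta\ge1$, the algorithm is *$\beta$-competitive* if $\mathrm{OPT}\le\beta\,\mathrm{ALG}$ on every input. Let $\alpha^*$ be the infimum of these $\beta$ over all deterministic algorithms.

Define
$$n=\#\{i:c_i\le U\},\qquad h(p)=\max_{0\le i\le k}\bigl(pi-f(i)\bigr)=\sum_{i=1}^k\max\{p-c_i,0\}.$$
On $[L,U]$, the function $h$ is positive, continuous and strictly increasing. **An input containing $k$ copies of $p$ has $\mathrm{OPT}\ge h(p)$.**

A *threshold vector* is any $\lambda=(\lambda_0,\dots,\lambda_n)\in[L,U]^{n+1}$ with $\lambda_n=U$. After $i<n$ sales, the policy $\mathrm{TOS}_\lambda$ accepts an offer exactly when it is at least $\lambda_i$. After $n$ sales it rejects everything.

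Finally, put $g(i)=Li-f(i)$. For $0<x\le h(L)$, let $g^{\rm inv}(x)$ be the least $i$ with $g(i)\ge x$. It lies in $\{1,\dots,n\}$, because $g(0)=0$ and $g(m)=h(L)$ for $m=\#\{i:c_i\le L\}\le n$.

**Theorem 1** (Tan, Yu, Boutaba and Leon-Garcia). *There is exactly one threshold vector $\lambda^*$ whose policy is $\alpha^*$-competitive, and it is nondecreasing. A number $\alpha\ge1$ and a threshold vector $\lambda$ satisfy $(\alpha,\lambda)=(\alpha^*,\lambda^*)$ if and only if, with*
$$\tau=g^{\rm inv}\bigl(h(L)/\alpha\bigr)-1,$$
*the following equations hold:*
$$\lambda_0=\dots=\lambda_\tau=L,\tag{S1}$$
$$h(\lambda_{\tau+1})=\alpha\,g(\tau+1),\tag{S2}$$
$$h(\lambda_{i+1})-h(\lambda_i)=\alpha\,(\lambda_i-c_{i+1})\qquad(\tau<i<n).\tag{S3}$$

In [1], the symbols $L,U,n,h,\alpha^*$ are written $p_{\min},p_{\max},\bar k,f^*,\mathsf{CR}^*_f(\rho,k)$, and (S2)–(S3) are the "system of sufficient equations". Three conventions make the statement valid in all boundary cases.

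- The policy stops after $n$ sales, as the text of [1] specifies. The entry $\lambda_n$ is never consulted, so $\lambda_n=U$ is a normalization.
- We have cleared the denominators in (S2)–(S3). Step 2 below shows that $\lambda^*_i-c_{i+1}>0$ unless $c_{i+1}=U$. In that case the quotient in [1] would read $0/0$.
- We allow $\lambda_{\tau+1}=L$, as does the discussion after the theorem in [1]. This can occur: for $f=0$, $k=2$, $L=1$ and $U=2$, the solution is $\alpha^*=2$, $\tau=0$, $\lambda^*=(1,1,2)$.

## 3. Proof of Theorem 1

The idea is that a seller who has earned $w$, and aims at ratio $\alpha$, can afford to wait for the price $p$ with $h(p)=\alpha w$.

Let $P:\mathbb R\to[L,U]$ be the inverse of $h$ on $[h(L),h(U)]$, extended by $L$ to the left and by $U$ to the right. It is continuous and nondecreasing. For $\alpha\ge1$, define $w_0,\dots,w_n$ and $\lambda_0,\dots,\lambda_n$ by
$$w_0=0,\qquad \lambda_i=P(\alpha w_i),\qquad w_{i+1}=w_i+\lambda_i-c_{i+1}.\tag{1}$$
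Thus $w_i$ is the profit from selling $i$ units at the prices $\lambda_0,\dots,\lambda_{i-1}$. Call $\alpha$ *balanced* if $\alpha w_n=h(U)$.

### Step 1. A balanced $\alpha$ exists

The number $\alpha w_n$ is continuous in $\alpha$. At $\alpha=1$ it is at most $\sum_{i=1}^n(U-c_i)=h(U)$.

At $\alpha=h(U)/(L-c_1)\ge1$ we have $\alpha w_1=h(U)$. Whenever $i<n$ and $\alpha w_i\ge h(U)$, we get $\lambda_i=U\ge c_{i+1}$, and so $w_{i+1}\ge w_i$. Hence $\alpha w_n\ge h(U)$ for this $\alpha$. The intermediate value theorem gives a balanced value.

In Steps 2–5, fix any balanced $\alpha$. Then $\lambda_n=U$, so $\lambda$ is a threshold vector.

### Step 2. The thresholds are nondecreasing

Suppose that $\lambda_i\le c_{i+1}$ for some $i<n$. Then $w_{i+1}\le w_i$, so $\lambda_{i+1}\le\lambda_i$. Since the costs are nondecreasing, the same argument applies at every later index below $n$. It gives
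$$U=\lambda_n\le\lambda_i\le c_{i+1}\le U.$$
Therefore $\lambda_i\ge c_{i+1}$ for all $i<n$, with equality only if both equal $U$.

It follows that $(w_i)$ and $(\lambda_i)$ are nondecreasing. In particular $\alpha w_i\le\alpha w_n=h(U)$, so the definition of $P$ gives
$$h(\lambda_i)=\max\{h(L),\,\alpha w_i\}\qquad(0\le i\le n).\tag{2}$$

### Step 3. The policy $\mathrm{TOS}_\lambda$ is $\alpha$-competitive

Suppose it makes $j$ sales. Then $\mathrm{ALG}=w_j+s$, where $s\ge0$ is the total amount by which the accepted prices exceed their thresholds.

If $\alpha w_j<h(L)$, then $j<n$ and $\lambda_0=\dots=\lambda_j=L$, so every offer was accepted. This is optimal, because each of the first $j$ units costs at most $c_{j+1}\le\lambda_j=L$.

Otherwise $h(\lambda_j)=\alpha w_j$ by (2). Every threshold used and every rejected price is at most $\lambda_j$; when $j=n$, recall that $\lambda_n=U$. So the profit of any feasible set $S$ is
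$$\sum_{t\in S}(p_t-\lambda_j)+\bigl(\lambda_j|S|-f(|S|)\bigr)\ \le\ s+h(\lambda_j)\ =\ s+\alpha w_j\ \le\ \alpha\,\mathrm{ALG}.$$

### Step 4. No deterministic algorithm does better

Given an algorithm, build an input in phases $0,1,\dots,n$. In phase $i<n$, offer $\lambda_i$ repeatedly. If the algorithm accepts, go to the next phase. If it rejects $k$ times, end the input. In phase $n$, offer $k$ copies of $\lambda_n=U$ and end the input.

Suppose the input ends in phase $i$. Then $\mathrm{ALG}\le w_i$: equality holds if $i<n$, and any unit beyond the $n$th costs more than $U$. The input contains $k$ copies of $\lambda_i$, so (2) gives
$$\mathrm{OPT}\ge h(\lambda_i)\ge\alpha w_i\ge\alpha\,\mathrm{ALG}.$$
As $\mathrm{OPT}>0$, the algorithm is not $\beta$-competitive for any $\beta<\alpha$. Together with Step 3, this shows that **every balanced $\alpha$ equals $\alpha^*$**.

### Step 5. No other threshold vector is optimal

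Let $\mu\ne\lambda$ be a threshold vector, and run $\mathrm{TOS}_\mu$.

If $\mu_i>\lambda_i$ for some $i$, take the first such $i$ and a price $p\in(\lambda_i,\mu_i)$. Offer $\mu_0,\dots,\mu_{i-1}$ and then $k$ copies of $p$. This gives $\mathrm{ALG}\le w_i$ and $\mathrm{OPT}\ge h(p)>h(\lambda_i)\ge\alpha w_i$.

Otherwise $\mu_i\le\lambda_i$ for all $i$, strictly for some $i<n$. Offer $\mu_0,\dots,\mu_{n-1}$ and then $k$ copies of $U$. This gives $\mathrm{ALG}<w_n$ and $\mathrm{OPT}\ge h(U)=\alpha w_n$.

In both cases $\mathrm{OPT}>\alpha\,\mathrm{ALG}$. So $\lambda$ is the unique optimal vector $\lambda^*$.

### Step 6. The equations restate the recursion

Now take any $\alpha\ge1$ and any threshold vector $\lambda$, and put $w_i=\sum_{j<i}(\lambda_j-c_{j+1})$. The definition of $\tau$ says that
$$\alpha g(i)<h(L)\quad(0\le i\le\tau),\qquad \alpha g(\tau+1)\ge h(L).\tag{3}$$
If (S1) holds, then $w_i=g(i)$ for $i\le\tau+1$. In that case, by taking successive differences, (S2)–(S3) are equivalent to
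$$h(\lambda_i)=\alpha w_i\qquad(\tau<i\le n).\tag{4}$$

Suppose (S1)–(S3) hold. Then $\lambda_i=P(\alpha w_i)$, by (3) for $i\le\tau$ and by (4) for $i>\tau$. Also $\alpha w_n=h(U)$ by (4). So $\alpha$ is balanced and $\lambda$ is generated by (1). Hence $(\alpha,\lambda)=(\alpha^*,\lambda^*)$.

Conversely, take $(\alpha,\lambda)=(\alpha^*,\lambda^*)$. Induction using (1) and (3) gives $w_i=g(i)$ and $\lambda_i=L$ for $i\le\tau$, which proves (S1). For $i>\tau$, Step 2 and (3) give
$$\alpha w_i\ge\alpha w_{\tau+1}=\alpha g(\tau+1)\ge h(L).$$
So (2) reduces to (4), and (S2)–(S3) follow. $\blacksquare$

The proof also computes the policy: apply bisection to $\alpha w_n-h(U)$ on the interval $[1,\,h(U)/(L-c_1)]$.

## 4. A by-product: how much randomization can help

Let $R$ be the infimum of the ratios achievable by randomized algorithms, where $\mathrm{OPT}\le\beta\,\mathbb E[\mathrm{ALG}]$ is required on every fixed input. Clearly $R\le\alpha^*$. Lower bounds on $R$ are usually proved with batches of rising prices on an increasingly fine grid [1, 2, 3]. Using the optimal thresholds as the grid compares $R$ with $\alpha^*$ directly.

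**Theorem 2.** *With $\delta=(L-c_1)/h(L)$,*
$$\frac1{\alpha^*}\le\frac1R\le\frac1{\alpha^*}+\delta.$$

*Proof.* Take $\alpha=\alpha^*$ in (1). Offer batches $0,1,\dots,n$, where batch $i$ consists of $k$ copies of $\lambda_i$. For a given randomized algorithm, let $N_i$ be the total number of sales and $A_i$ the total profit after batch $i$. Summation by parts gives
$$A_i=\lambda_iN_i-f(N_i)-\sum_{j<i}(\lambda_{j+1}-\lambda_j)N_j.$$

Let $i$ be the first index below $n$ with $\mathbb E N_i\le i+1$, or let $i=n$ if there is none. For $j<i$ we have $\mathbb E N_j>j+1$. Also
$$\sum_{j<i}(\lambda_{j+1}-\lambda_j)(j+1)=i\lambda_i-f(i)-w_i.$$
Since the thresholds are nondecreasing, it follows that
$$\mathbb E A_i\le w_i+\mathbb E\bigl[\lambda_i(N_i-i)-f(N_i)+f(i)\bigr].$$

If $i=n$, the bracket is at most $0$, because $N=n$ maximizes $UN-f(N)$. If $i<n$, convexity gives $f(N_i)-f(i)\ge c_{i+1}(N_i-i)$. Using Step 2, the expectation of the bracket is then at most
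$$(\lambda_i-c_{i+1})(\mathbb E N_i-i)\le\lambda_i-c_{i+1}.$$
In either case $\mathbb E A_i\le w_i+\lambda_i-c_1$.

The function $h$ is convex and $h(c_1)=0$, so $h(p)/(p-c_1)$ is nondecreasing for $p>c_1$. Hence $\lambda_i-c_1\le\delta\,h(\lambda_i)$. With (2), this gives
$$\mathbb E A_i\le(1/\alpha^*+\delta)\,h(\lambda_i).$$
The index $i$ is not random. On the fixed input that ends after batch $i$, the algorithm earns $\mathbb E A_i$ in expectation, while $\mathrm{OPT}\ge h(\lambda_i)$. $\blacksquare$

For linear costs, $\delta=1/k$. More generally, fix $L$ and $U$, and consider the large-inventory scaling $f(i)=k\,\varphi(i/k)$. Here $\varphi$ is convex and nondecreasing on $[0,1]$, with $\varphi(0)=0$ and $\varphi'(0+)<L$.

For large $k$, a fixed fraction of the units then cost less than $L$ by a fixed margin. So $h(L)=\Omega(k)$ and $\delta=O(1/k)$. With $m=\#\{i:c_i\le L\}$ we have $w_n\ge w_m\ge g(m)=h(L)$, so
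$$\alpha^*\le h(U)/h(L)\le Uk/h(L)=O(1).$$
Theorem 2 now yields
$$0\le\alpha^*-R\le\delta\,(\alpha^*)^2=O(1/k).$$
Thus the optimal threshold policy is asymptotically optimal among all randomized algorithms, with an explicit rate.
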